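\documentclass[12pt]{report}
\usepackage{times}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cH}{{\cal H}}
\newcommand{\pH}{{}^p\!H}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\im}{\mathrm{im}}

\begin{document}

\title{Brill-Noether sheaves from the modular point of view}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\bigskip
A smooth projective curve of genus $g\geq 3$ generates, by convolution on its Jacobian, a tensor category of perverse $\overline\Q_\ell$-sheaves. Weissauer identified this category with the representations of $Sl(2g-2)$ or $Sp(2g-2)$ in [W], and in [W1] he obtained Torelli's theorem from the adjoint representation. For coefficients of characteristic $\ell$ the decomposition theorem fails, and the Tannaka group is a group scheme which need not be reduced. This note shows what replaces the missing tools: the Frobenius morphism of the Tannaka group is given by multiplication by $\ell$ on the abelian variety. This holds for all perverse sheaves on all abelian varieties. It determines how far the group is from being smooth and connected, and it allows us to realize the whole modular representation theory of $Sl(2g-2)$ and $Sp(2g-2)$ on Jacobians, small primes included.

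\bigskip
Let $X$ be an abelian variety over an algebraically closed field $k$, and let $\ell\neq char(k)$ be a prime. Sheaves have coefficients in $\F=\overline\F_\ell$. We write $\delta_Y$ for the perverse intersection cohomology sheaf of a subvariety $Y$, $\chi(P)$ for the Euler characteristic, and $K*L=Ra_*(K\boxtimes L)$ for the convolution along the addition $a$ of $X$. The dual of $K$ with respect to $*$ is $K^\vee=[-1]^*DK$. We use the following form of generic vanishing, due to Bhatt, Schnell and Scholze [BSS] over $\C$ and to Roy Choudhury and Shuddhodan [RS] in general. {\it Let $\F'\subset\F$ be finite, let $R=\F'[[T_\ell X]]$, and let ${\cal L}$ be the tautological local system of rank one over $R$. For a perverse $\F'$-sheaf $P$ and $i\neq 0$ the $R$-module $H^i(X,P\otimes{\cal L})$ is torsion.}

\bigskip
The usual construction of [GL] and [KW] now applies. The generic fiber of $R\Gamma(X,-\otimes{\cal L})$ is a t-exact tensor functor, and its value on a perverse sheaf $P$ has dimension $\chi(P)$. Hence the {\it negligible} perverse sheaves, those with $\chi=0$, form a Serre subcategory, which contains $\pH^i(P*Q)$ for $i\neq 0$. The quotient $\cP(X)$ of the category of perverse sheaves by this subcategory is Tannakian, with unit $\delta_0$. We write $\equiv$ for isomorphisms in $\cP(X)$. By [D2] the tensor subcategory $\langle P\rangle$ generated by an object $P$ is $Rep(G(P))$, for an affine group scheme $G(P)$ of finite type over $\F$. A skyscraper sheaf $\delta_x$ in $\langle P\rangle$ is a character of $G(P)$. So the torsion points $x\in X(k)$ with $\delta_x\in\langle P\rangle$ form a finite group $\Gamma(P)$.

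\bigskip
Let $P^\varphi$ be obtained from $P$ by extending scalars along the Frobenius automorphism $\varphi$ of $\F$. Let $\sigma$ be the cyclic permutation of the factors of an $\ell$-th tensor power, and put $N=1+\sigma+\cdots+\sigma^{\ell-1}$. The Frobenius twist of a representation $V$ is
$$ \Fr(V)\ =\ \ker(1-\sigma\,|\,V^{\otimes\ell})\,/\,\im(N)\ .$$
Its underlying vector space is $V^\varphi$, by $v\mapsto v^{\otimes \ell}$. The same formula defines an exact functor $\Fr$ on $\cP(X)$.

\bigskip
{\bf Theorem 1}: {\it Let $P$ be a perverse sheaf on an abelian variety $X$, and let $G=G(P)$.
\begin{enumerate}
\item There is a functorial isomorphism $\Fr(P)\equiv[\ell]_*P^\varphi$.
\item The reduced identity component $G^0_{red}$ is normal in $G$, and $G/G^0_{red}$ is the Cartier dual of $\Gamma(P)$.
\end{enumerate}
In particular $G$ is smooth if and only if $\Gamma(P)$ has order prime to $\ell$.}

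\bigskip
{\bf Theorem 2}: {\it Let $C$ be a smooth projective curve of genus $g\geq 3$, embedded in its Jacobian $X$ so that a canonical divisor has sum $0$. If $C$ is hyperelliptic, take a Weierstra\ss\ point as base point. Then for every prime $\ell\neq char(k)$ the group scheme $G(\delta_C)$ is $Sp(2g-2)$ if $C$ is hyperelliptic, and $Sl(2g-2)$ otherwise. The sheaf $\delta_C$ is the standard representation.}

\bigskip
{\bf Theorem 3}: {\it Let $Z$ be a smooth irreducible subvariety of positive dimension with trivial stabilizer in a complex abelian variety of dimension $g\geq 2$. Suppose that the Gauss map from its projective conormal bundle to $\Proj^{g-1}$ is finite of degree $n\geq 2$, with doubly transitive monodromy group. Then $G(\delta_Z)\supseteq Sl(n)$ for every prime $\ell$.}

\bigskip
Theorem 2 attaches an irreducible perverse sheaf $\delta_\lambda$ on the Jacobian to each simple module $L(\lambda)$. We have $\delta_\lambda^\varphi\cong\delta_\lambda$, since $\varphi$ fixes the exterior powers of $\delta_C$ and these generate the Grothendieck ring. Write $\lambda=\sum\ell^i\lambda_i$ with restricted weights $\lambda_i$. By theorem 1, Steinberg's tensor product theorem ([J] II.3.17) becomes
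$$ \delta_\lambda\ \equiv\ \delta_{\lambda_0}*[\ell]_*\delta_{\lambda_1}*[\ell^2]_*\delta_{\lambda_2}*\cdots\ .$$
Reduction modulo $\ell$ is a homomorphism of Grothendieck rings. It commutes with duality and, by step 8 below, it respects the exterior powers of $\delta_C$ up to degree $g-1$. So the multiplicities of the $\delta_\mu$ in the reduction of Weissauer's sheaf of highest weight $\lambda$ are the decomposition numbers of the Weyl module of highest weight $\lambda$. For non-hyperelliptic $C$, the splitting $\delta_C*\delta_{-C}=\delta_0\oplus\delta_{C-C}$ used in [W1] fails exactly for the primes dividing $2g-2$.

\bigskip
\underbar{Remark}: For coefficients of characteristic zero all group schemes are smooth, and the description of the component group by torsion points over $\C$ is due to Weissauer [W2]. Kr\"amer [Kr] showed that the Adams operations act on characteristic cycles by the maps $[n]_*$. Theorem 1.1 is a counterpart for the sheaves themselves. Its proof is a form of Smith theory, which Treumann [T] developed for sheaves. Steenrod's cyclic power construction was related to Frobenius twists by Lonergan [L], in the setting of the affine Grassmannian. What is needed here is a statement in the abelian category of perverse sheaves, without periodicity. Theorem 2 stands to [W] as the theorem of Mirkovi\'c and Vilonen [MV] stands to the geometric Satake equivalence in characteristic zero. Step 7 adapts Larsen's alternative [K]; for convolution groups of curves in characteristic zero compare [KW2].

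\bigskip
\underbar{Proof of theorem 1}: For a bounded complex $M$ of sheaves with an action of $\sigma$, let $T(M)$ be the total complex of
$$ \cdots\to M\overset{1-\sigma}{\longrightarrow}M\overset{N}{\longrightarrow}M\overset{1-\sigma}{\longrightarrow}M\to\cdots\ ,$$
where $1-\sigma$ starts in the even columns. It is acyclic if $M$ is acyclic, or if all terms of $M$ have stalks which are free over $\F[\sigma]$. The complex $T(M)$ is unbounded. This causes no difficulty, since each perverse cohomology sheaf depends only on a bounded truncation.

\bigskip
1) Represent $P$ by a bounded complex $K$ of sheaves, and let $K^{\geq i}$ be its stupid truncations. Filter $T=T(K^{\otimes\ell})$ by the subcomplexes $F^i=T((K^{\geq i})^{\otimes\ell})$. The summands $K^{i_1}\otimes\cdots\otimes K^{i_\ell}$ with nonconstant index are permuted freely by $\sigma$. Hence $gr_F^i\,T$ is quasi-isomorphic to $T((K^i[-i])^{\otimes\ell})$. The Koszul sign $(-1)^{i(\ell-1)}$ of $\sigma$ equals $1$ in $\F$. For any sheaf $A$ the map $x\mapsto x^{\otimes\ell}$ identifies $A^\varphi$ with each cohomology sheaf of $T(A^{\otimes\ell})$, as one sees on stalks after choosing a basis. So the spectral sequence of $F$ has
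$$ E_1^{i,m}=\cH^{i+m}(gr_F^i\,T)=(K^i)^\varphi \qquad\mbox{for all } i,m\ .$$

We claim that $d_1:E_1^{i,m}\to E_1^{i+1,m}$ equals $c_{i,m}\,d^\varphi$, for a constant $c_{i,m}\in\F^*$ independent of $K$. First let $K$ be the complex $A\overset{id}{\to}A$ in degrees $i,i+1$. Then $T$ is acyclic, so $d_1$ is an automorphism of $A^\varphi$. It is natural in $A$ and compatible with stalks, hence a nonzero scalar. The general case follows by naturality from the morphism of complexes $(id,d):[K^i\overset{id}{\to}K^i]\to K$. After rescaling its terms, the row $E_1^{\bullet,m}$ is therefore $K^\varphi$.

Now consider the increasing filtration of $T$ by the subcomplexes
$$ W_mT^n=\{x\in F^{n-m}T^n\ |\ dx\in F^{n-m+1}T^{n+1}\}\ .$$
This is the d\'ecalage of $F$. By [D1] 1.3.3--1.3.4 the complex $gr^W_mT$ is quasi-isomorphic to the $m$-th row of $E_1$, placed in its total degrees, that is to $P^\varphi[-m]$. If $K$ lives in degrees $[r,s]$, then $W_m$ vanishes in degrees $>m+s$, and $T/W_m$ vanishes in degrees $<m+r$. Hence $W_{j-1}$ lies in perverse degrees $<j$, and $T/W_j$ lies in perverse degrees $>j$. For all $j$ we get, functorially in $K$,
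$$ \fbox{$ \pH^j\bigl(T(K^{\otimes\ell})\bigr)\ \cong\ P^\varphi $}\ .$$

\bigskip
2) Let $q:X^\ell\to Y=X^\ell/\langle\sigma\rangle$ be the quotient map and $\Delta:X\to Y$ the diagonal. Since $q$ is finite, $M=q_*(K^{\boxtimes\ell})$ is a perverse sheaf on $Y$ with an action of $\sigma$. In the abelian category of perverse sheaves on $Y$ put
$$ Z^0=\ker(1-\sigma),\quad B^0=\im(N),\quad Z^1=\ker(N),\quad B^1=\im(1-\sigma)\ .$$
The filtration by columns gives $\pH^j(T(M))=Z^j/B^j$ for $j=0,1$. Outside the diagonal $\sigma$ acts freely on $X^\ell$, so $T(M)$ is acyclic there. Moreover $\Delta^*M=K^{\otimes\ell}$. Thus $T(M)$ is quasi-isomorphic to $\Delta_*T(K^{\otimes\ell})$, and step 1 gives
$$ \fbox{$ Z^j/B^j\ \cong\ \Delta_*P^\varphi $}\qquad (j=0,1)\ .$$

\bigskip
3) Addition induces $b:Y\to X$ with $b\circ\Delta=[\ell]$. For a perverse sheaf $Q$ on $Y$ let $h^n(Q)$ be the image of $\pH^n(Rb_*Q)$ in $\cP(X)$. Call $Q$ acyclic if $h^n(Q)=0$ for $n\neq 0$. The sheaf $M$ is acyclic, because $Rb_*M$ is the $\ell$-th convolution power of $P$. The sheaves $Z^j/B^j$ are acyclic, because $[\ell]$ is finite. The exact sequences
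$$ 0\to Z^j\to M\to B^{1-j}\to 0\ ,\qquad 0\to B^j\to Z^j\to Z^j/B^j\to 0 $$
therefore give
$$ h^n(B^{1-j})\cong h^{n+1}(Z^j)\cong h^{n+1}(B^j)\qquad (n\geq 1)\ ,$$
$$ h^n(B^j)\cong h^n(Z^j)\cong h^{n-1}(B^{1-j})\qquad (n\leq -1)\ .$$
Since $h^n=0$ for large $|n|$, the $B^j$ are acyclic, and then so are the $Z^j$. Hence $h^0$ is exact on the sequences above. It follows that $h^0(Z^0)$ is the kernel of $1-\sigma$ on $h^0(M)$, and that $h^0(B^0)$ is the image of $N$. This proves the first assertion:
$$ \fbox{$ \Fr(P)\ \equiv\ h^0(Z^0/B^0)\ \equiv\ [\ell]_*P^\varphi $}\ .$$

\bigskip
4) Let $\Gamma\subset X(k)$ be any finite subgroup, and $\pi:X\to X/\Gamma$ the \'etale isogeny. The functors $\pi_*$ and $\pi^*$ are exact on perverse sheaves and adjoint on both sides. We have $\chi(\pi_*Q)=\chi(Q)$, and $\chi(\pi^*U)=|\Gamma|\cdot\chi(U)$ by Deligne's theorem that locally isomorphic sheaves on a proper variety have the same Euler characteristic [I]. So both functors and the adjunctions descend to the quotient categories. There $\pi^*$ is faithful and $\pi_*$ is a tensor functor. From $\pi^*\pi_*Q=\bigoplus_{x\in\Gamma}\delta_x*Q$ we get
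$$ \fbox{$ \Hom(\pi_*Q,\pi_*Q')\ =\ \bigoplus_{x\in\Gamma}\Hom(\delta_x*Q,\,Q') $}\ .$$
We claim: {\it If $S\in\cP(X)$ is simple and $\delta_x*S\not\equiv S$ for all nonzero $x\in\Gamma$, then $\pi_*S$ is simple.}

\bigskip
\underbar{Proof of the claim}: Let $0\neq U\subseteq\pi_*S$. Then $\pi^*U$ is a nonzero subobject of a sum of pairwise non-isomorphic simple objects $\delta_x*S$. Its isomorphism class is invariant under $\Gamma$, so it is the whole sum. As $\pi^*$ is exact and faithful, $U=\pi_*S$.

\bigskip
5) Suppose $\Gamma(P)=0$. Let $S,V$ be representations of $G$, with $S$ simple. For nonzero $x\in X[\ell]$ we have $\Hom(\delta_x*S,V)=\Hom(\delta_x,S^\vee*V)=0$, and the same holds for $S^\varphi,V^\varphi$. By steps 3 and 4, applied to $\pi=[\ell]$, the object $\Fr(S)$ is simple and
$$ \dim\Hom(\Fr(S),\Fr(V))=\dim\Hom(S,V)\ .$$
The injective semilinear map $u\mapsto\Fr(u)$ between these spaces is thus bijective. Since $\Fr$ is exact, all composition factors of $\Fr(V)$ have the form $\Fr(S)$. Hence every nonzero subrepresentation of $\Fr(V)$ contains $\Fr(V')$ for some nonzero subrepresentation $V'$ of $V$.

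Apply this to a finite dimensional subrepresentation $V$ of the coordinate ring $\F[G]$. Multiplication induces a $G$-linear map $\Fr(V)\to\F[G]$ with $f^{\otimes\ell}\mapsto f^\ell$. If its kernel were nonzero, a nonzero subrepresentation $V'$ of $\F[G]$ would consist of nilpotent functions. But by the counit axiom, evaluation at $1\in G$ does not vanish on $V'$. So $f^\ell=0$ implies $f=0$. The ring $\F[G]$ is reduced, and
$$ \fbox{$ \Gamma(P)=0\ \Longrightarrow\ G \mbox{ is smooth} $}\ .$$

\bigskip
6) Still suppose $\Gamma(P)=0$, and let $Q$ be the regular representation of the finite group $G/G^0$. It is a permutation representation, so $\Fr(Q)\equiv Q$. Choose $n\geq 1$ with $Q^{\varphi^n}\equiv Q$ and put $m=\ell^n$. By step 3 we have $[m]_*Q\equiv Q$.

Represent $Q$ by a perverse sheaf without nonzero negligible subobjects or quotients. By adjunction $[m]_*Q$ has the same property. Between such sheaves the morphisms in $\cP(X)$ are the morphisms of perverse sheaves. Hence $[m]_*Q\cong Q$.

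Let $d$ be the dimension of the support of $Q$. Let $z$ be the sum of its $d$-dimensional components, each counted with the generic rank of $\cH^{-d}(Q)$. Since $[m]$ is \'etale, $[m]_*z=z$. But $[m]_*$ multiplies the degree of a $d$-cycle with respect to a polarization by $m^{2d}$. So $d=0$, and $Q$ is a sum of sheaves $\delta_x$. These are characters of a finite group, so the points $x$ are torsion and therefore zero. Thus $Q$ is a trivial representation, and
$$ \fbox{$ \Gamma(P)=0\ \Longrightarrow\ G \mbox{ is connected} $}\ .$$

\bigskip
\underbar{Conclusion}: For arbitrary $P$ put $\Gamma=\Gamma(P)$ and $\pi:X\to X/\Gamma$. The characters $\delta_x$, $x\in\Gamma$, define a faithfully flat homomorphism from $G$ onto the Cartier dual of $\Gamma$. Let $H$ be its kernel. The tensor functor $\pi_*$ identifies $G'=G(\pi_*P)$ with a closed subgroup of $H$.

Every $U\in\langle\pi_*P\rangle$ is a subquotient of $\pi_*Q$ for some $Q\in\langle P\rangle$, so $\pi^*U\in\langle P\rangle$. Taking $U=\delta_y$ with $y$ torsion shows $\Gamma(\pi_*P)=0$. By steps 5 and 6 the group $G'$ is smooth and connected.

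It remains to show $G'=H$. For every representation $V$ of $G$, step 4 gives $\dim V^{G'}=\sum_{x\in\Gamma}\dim\Hom(\delta_x,V)=\dim V^H$. By Chevalley's theorem $G'$ is the scheme theoretic stabilizer of a line $D$ in some $V$. The dual line $D^\vee$ embeds $G'$-linearly into the representation $\pi^*D^\vee$ of $G$, by the unit of adjunction. So the line $D\otimes D^\vee$ in $V\otimes\pi^*D^\vee$ is fixed pointwise by $G'$, hence by $H$. Then $H$ stabilizes $D$, and $H=G'$. Being smooth, connected and of finite index, this group is $G^0_{red}$. This proves theorem 1.

\bigskip
\underbar{Proof of theorem 2}: Put $V=\delta_C$, which has dimension $2g-2$. Put $G=G(V)$ and $H=G^0_{red}$, and let $\pi:X\to X/\Gamma(V)$ be as above. Restriction from $G$ to $H$ is the functor $\pi_*$. By step 4, a simple object stays simple on $H$ if no nonzero torsion point translates it to itself. This applies to all irreducible perverse sheaves with support $W_r=C+\cdots+C$, where $1\leq r\leq g-1$. Indeed a translation preserving $W_r$ preserves the principal theta divisor $W_{g-1}$. In particular $V$ is an irreducible faithful representation of the smooth connected group $H$. So $H$ is reductive and not a torus. Weights and roots refer to a maximal torus of $H$.

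\bigskip
7) This step uses only that $H\subseteq Gl(V)$ is smooth, connected and irreducible, and that $\dim V\geq 2$. Suppose that $\End(V)$ has at most one nontrivial composition factor, counted with multiplicity. The submodule $\Lie(H)$ has nonzero weights, so it contains this factor. Hence every nonzero weight of $\End(V)$ is a root of $H$ and has multiplicity one. So the weights $\mu_i$ of $V$ are distinct, and the root space of $\alpha=\mu_i-\mu_j$ is spanned by the matrix unit $E_{ij}$. The root subgroup has the form $t\mapsto 1+tE_{ij}+\sum_{n\geq2}t^nM_n$, where $M_n$ has weight $n\alpha$. As $n\alpha$ is not a root, $M_n=0$. So $H$ contains all elementary matrices:
$$ \fbox{$ \End(V)\mbox{ has at most one nontrivial factor}\ \Longrightarrow\ H\supseteq Sl(V) $}\ .$$

\bigskip
8) Let $q:C^r\to C^{(r)}$ be the quotient map and $p_r:C^{(r)}\to X$ the Abel-Jacobi map. Put $D_r=\pH^0(Rp_{r,*}\F[r])$. We have $V^{\otimes r}\equiv\pH^0(Rp_{r,*}q_*\F[r])$. Because of the odd shift in $\delta_C$, the antisymmetrizer of $V^{\otimes r}$ is induced by the sum of all permutations acting on $q_*\F$. This sum is the composite $q_*\F\to\F\to q_*\F$ of trace and unit. In any characteristic the image of the antisymmetrizer is $\Lambda^rV$. Hence
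$$ \fbox{$ \Lambda^rV \mbox{ is a subquotient of } D_r $}\ .$$
For $r\leq g-1$ the map $p_r$ is semi-small by Martens' theorem [M]. Then $\chi(D_r)=(-1)^r\chi(C^{(r)})=\binom{2g-2}{r}$, so $\Lambda^rV\equiv D_r$. For $r=2g-2$ the map $p_r$ is a projective bundle over $X\setminus\{0\}$, so each constituent of $D_r$ is $\delta_0$ or the negligible sheaf $\delta_X$. Thus $\Lambda^{2g-2}V\equiv\delta_0$, and $G\subseteq Sl(V)$.

\bigskip
9) Let $C$ be non-hyperelliptic. As in [W1] we use the difference map $f:C\times C\to X$. It contracts the diagonal to $0$ and is injective elsewhere. So $\End(V)=Rf_*\F[2]$ is perverse. Its constituents are $A=\delta_{C-C}$, with multiplicity one, and copies of $\delta_0$.

The stalk of $\cH^{-1}(Rf_*\F[2])$ at $0$ is $H^1(C)\neq 0$, whereas $\cH^{-1}(\delta_0)=0$. Hence $\cH^{-1}(A)$ is nonzero, and it is supported at $0$. So no nonzero translation preserves $A$, and step 7 applies to $H$. Together with step 8 this gives
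$$ \fbox{$ H=G=Sl(V) $}\ .$$

\bigskip
10) From now on let $C$ be hyperelliptic, and put $n=g-1\geq 2$. The map $p=p_2$ contracts the hyperelliptic pencil $E\cong\Proj^1$ to $0$ and is injective elsewhere. The group $H^2(E)$ defines a surjection $\Lambda^2V\equiv D_2\to\delta_0$. This is an invariant alternating form, nondegenerate since $V$ is simple. So $G\subseteq Sp(V)$.

Let $j$ be the inclusion of the complement of the diagonal $\Delta\subset C^{(2)}$, and let $L$ be the sign local system on this complement. There is an exact sequence $0\to\F\to q_*\F\to j_!L\to 0$. Put $S=Rp_*j_!L[2]$.
\begin{itemize}
\item For $\ell\neq2$ the sequence splits, and $j_!L[2]$ is irreducible. So $S$ is perverse. Apart from copies of $\delta_0$ it has one constituent, with support $W_2$.
\item For $\ell=2$ the sheaf $L$ is constant, and $j_!L[2]$ is an extension of $\F[2]$ by $\F_\Delta[1]$. So $S$ is perverse, an extension of $D_2$ by $[2]_*\delta_C\equiv\Fr(V)$. Apart from copies of $\delta_0$ its constituents are $\delta_{W_2}$ and $\Fr(V)$, each with multiplicity one.
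\end{itemize}
In both cases $S\equiv(V\otimes V)/\Lambda^2V=\Sym^2V$. The constituents just listed, if nonzero in $\cP(X)$, stay simple on $H$. For $\Fr(V)$ this is step 5.

The module $\Lie(Sp(V))$ is the dual of $\Sym^2V$, and it contains $\Lie(H)$. So the roots of $H$, each taken once, form the multiset of nonzero weights of one of the modules
$$ \mbox{(a)}\ \ \Sym^2V\ ,\qquad \mbox{(b)}\ \ \Fr(V)\ ,\qquad \mbox{(c)}\ \ \Lambda^2V\ .$$
Cases (b) and (c) can occur only for $\ell=2$.

In case (a) a multiple weight of $V$ would give a multiple root. The weight $0$ has even multiplicity in a symplectic space, so it does not occur. Thus $V$ has $2n$ distinct weights $\pm\mu_i$, and all root spaces of $Sp(V)$ lie in $\Lie(H)$. They generate $\Lie(Sp(V))$, because $Sp(V)$ is simply connected. Since $H$ is smooth, in case (a)
$$ \fbox{$ H=G=Sp(V) $}\ .$$

\bigskip
11) It remains to exclude (b) and (c). So let $\ell=2$, and hence $char(k)\neq2$.

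In case (b) every root is twice a weight. Then all Cartan integers are even, so non-proportional roots are orthogonal. The nonzero weights of $V$ are the halves of the roots, and all weights of $V$ are congruent modulo the root lattice. This forces $\dim V=2$, a contradiction.

In case (c) let $\lambda$ be the highest weight of $V$. The weights $\pm\lambda$ have multiplicity one. So has every other weight $\nu$, since $\lambda+\nu$ is a root. Again $V$ has $2n$ distinct weights $\pm\mu_i$, and $H$ has the $2n(n-1)$ distinct roots $\pm\mu_i\pm\mu_j$, $i<j$. The group $H$ is semisimple, being irreducible in $Sp(V)$, and its rank $r$ is at most $n$.

Suppose $r<n$. Then $n\geq3$. The relations $(\mu_i+\mu_j)+(\mu_h-\mu_j)=\mu_i+\mu_h$, with all choices of signs, show that the root system is irreducible. It has more than $2r^2$ roots, so it is of type $G_2,F_4,E_7$ or $E_8$, with $12,48,126$ or $240$ roots. Only $12$ has the form $2n(n-1)$. Hence $g=4$, the type is $G_2$, and the weights of $V$ form a regular hexagon. Then $2\lambda$ is the highest weight of $\Lambda^3V$. So $\Fr(\pi_*V)\equiv[2]_*\pi_*\delta_C$ is a constituent of $\pi_*D_3$.

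But $p_3$ is injective over $W_3\setminus C$. So every constituent of $\pi_*D_3$ has support $\pi(W_3)$ or is supported in $\pi(C)$. Hence $[2]$ maps the curve $\pi(C)$ to itself, separably and with degree $4$. This is impossible, because $\pi(C)$ is birational to $C$.

Therefore $r=n$, and the $\mu_i$ are linearly independent. Choose a quadratic form $\kappa$ on $V$ which polarizes to the symplectic form and is invariant under the maximal torus. For a root subgroup $u_\alpha$ write $u_\alpha(t)\kappa-\kappa=\sum_{m\geq1}t^m\kappa_m$. Each $\kappa_m$ has weight $m\alpha$ and polarization zero, so it is the square of a linear form. As $m\alpha\neq\pm2\mu_i$, it vanishes. So $H$ fixes $\kappa$. By $V\equiv V^\vee$ and step 4, this gives a nonzero morphism $\delta_x\to S$ in $\cP(X)$ for some $x$. The list in step 10 shows $x=0$. In case (c) none of the constituents of $S$ is negligible, so this is a morphism of perverse sheaves.

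On the other hand $\Hom(\delta_0,S)=H^2_E(C^{(2)},j_!\F)$. Since $H^1_{E\cap\Delta}(\Delta,\F)=0$, this group is the kernel of
$$ \F=H^2_E(C^{(2)},\F)\ \longrightarrow\ H^2_{E\cap\Delta}(\Delta,\F)\ .$$
The curves $E$ and $\Delta$ meet transversally at the $2g+2$ doubled Weierstra\ss\ points. So the map is injective, and
$$ \fbox{$ \Hom(\delta_0,S)=0 $}\ .$$
This contradiction excludes (c) and proves theorem 2.

\bigskip
\underbar{Proof of theorem 3}: Over $\C$ the following facts hold for any field of coefficients ([KS], [FK]). The singular support of a complex is the union of the singular supports of its perverse constituents. The characteristic cycle of a perverse sheaf is effective, and its support is the singular support. Its degree over $T_0^*X$ is the Euler characteristic. In particular $V=\delta_Z$ has dimension $n$.

Let $x_1,\ldots,x_n\in Z$ be the points of a very general Gauss fiber. Consider the relations $\sum a_ix_i=0$ in $X\otimes\Q$ with $\sum a_i=0$. They form a submodule of the standard representation of the monodromy group, which is irreducible by double transitivity. If all such relations held, $x_1-x_2$ would be a constant nonzero torsion point, and it would stabilize $Z$. So there are none. Hence the differences $x_i-x_j$, $i\neq j$, are nonzero and pairwise distinct, even modulo torsion.

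The Gauss map is finite and flat. Its fiber square therefore has exactly two components, the diagonal and one other. By the formulas for external products and proper direct images in [KS], the singular support of $\delta_Z*\delta_{-Z}$ lies in the union of the zero section, of $T_0^*X$, and of one irreducible cone $\Lambda$. The general fiber of $\Lambda$ consists of the points $x_i-x_j$, and $\Lambda$ has multiplicity one in the characteristic cycle.

Negligible sheaves do not involve $\Lambda$. So exactly one constituent $A$ involves $\Lambda$, and no nonzero torsion point translates $A$ to itself. The other constituents are smooth outside $0$. As $g\geq2$, each of them is $\delta_0$ or a shifted local system on $X$, which is negligible. By theorem 1 and step 4 the objects $V$ and $A$ stay simple on $G^0_{red}$. Now step 7 gives the assertion.

\bigskip
\underbar{Remark}: Theorem 3 applies to a general member $Z$ of a sufficiently ample linear system. Its Gauss map is finite. Suppose the system separates first order jets at any four points. Then the variety of members with four marked points and a common conormal direction is irreducible. So the monodromy group of the universal Gauss map is $4$-transitive. The group for a general $Z$ is a transitive normal subgroup of it, hence doubly transitive for $n>4$ by Jordan's theorem.

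\bigskip
\underbar{Remark}: Two questions are not settled here. We do not determine $G(\delta_Z)$ without a hypothesis on the Gauss monodromy. We also prove no converse of theorem 2. Whether the convolution group of the theta divisor characterizes Jacobians over a field of positive characteristic does not follow from these arguments.

\bigskip\noindent
{\bf Bibliography}

\bigskip\noindent
[BSS] Bhatt B., Schnell C., Scholze P., Vanishing theorems for perverse sheaves on abelian varieties, revisited, Selecta Math. 24 (2018), p.63 -- 84.

\bigskip\noindent
[D1] Deligne P., Th\'eorie de Hodge II, Publ. Math. IHES 40 (1971).

\bigskip\noindent
[D2] Deligne P., Cat\'egories tannakiennes, The Grothendieck Festschrift II, Birkh\"auser (1990).

\bigskip\noindent
[FK] Franecki J., Kapranov M., The Gauss map and a noncompact Riemann-Roch formula for constructible sheaves on semiabelian varieties, Duke Math. J. 104 (2000).

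\bigskip\noindent
[GL] Gabber O., Loeser F., Faisceaux pervers $\ell$-adiques sur un tore, Duke Math. J. 83 (1996).

\bigskip\noindent
[I] Illusie L., Th\'eorie de Brauer et caract\'eristique d'Euler-Poincar\'e (d'apr\`es P. Deligne), Ast\'erisque 82--83 (1981).

\bigskip\noindent
[J] Jantzen J.C., Representations of algebraic groups, second edition, AMS (2003).

\bigskip\noindent
[K] Katz N., Larsen's alternative, moments, and the monodromy of Lefschetz pencils, in: Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press (2004).

\bigskip\noindent
[Kr] Kr\"amer T., Characteristic cycles and the microlocal geometry of the Gauss map II, arXiv:1807.01929.

\bigskip\noindent
[KS] Kashiwara M., Schapira P., Sheaves on manifolds, Springer (1990), chapters V, IX and X.

\bigskip\noindent
[KW] Kr\"amer T., Weissauer R., Vanishing theorems for constructible sheaves on abelian varieties, J. Algebraic Geom. 24 (2015).

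\bigskip\noindent
[KW2] Kr\"amer T., Weissauer R., Semisimple super Tannakian categories with a small tensor generator, Pacific J. Math. 276 (2015).

\bigskip\noindent
[L] Lonergan G., Steenrod operators, the Coulomb branch and the Frobenius twist, Compositio Math. 157 (2021).

\bigskip\noindent
[M] Martens H.H., On the varieties of special divisors on a curve, Crelle 227 (1967), p.111 -- 120.

\bigskip\noindent
[MV] Mirkovi\'c I., Vilonen K., Geometric Langlands duality and representations of algebraic groups over commutative rings, Ann. of Math. 166 (2007).

\bigskip\noindent
[RS] Roy Choudhury A., Shuddhodan K.V., Artin vanishing along the $\ell$-adic tower of an abelian variety, arXiv:2609.35404.

\bigskip\noindent
[T] Treumann D., Smith theory and geometric Hecke algebras, Math. Ann. 375 (2019).

\bigskip\noindent
[W] Weissauer R., Brill-Noether sheaves, preprint (2006).

\bigskip\noindent
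[W1] Weissauer R., Torelli's theorem from the topological point of view, preprint (2006).

\bigskip\noindent
[W2] Weissauer R., Why certain Tannaka groups attached to abelian varieties are almost connected, preprint (2012).

\end{document}
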